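\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setting}[theorem]{Setting}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}_p}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}

\title[On torsion classes of strong coniveau zero]%
{On rationally connected varieties\\ with torsion classes of strong coniveau zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

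\begin{document}

\begin{abstract}
For every prime $p$ we construct smooth projective rationally connected
varieties of dimensions $p+2$ and $p+3$ with arbitrarily many independent
$p$-torsion classes of strong coniveau zero in degrees three and four,
respectively. These are the least dimensions in which the first Milnor
operation can detect such classes.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the difference between two notions of coniveau on rationally
connected varieties. Let $X$ be a smooth projective complex variety. The
subgroup $N^1H^l(X,\ZZ)$ of classes of \emph{coniveau at least one} consists of
the classes that vanish on some dense Zariski open subset. It contains the
subgroup $\widetilde N^1H^l(X,\ZZ)$ of classes of \emph{strong coniveau at least
one}, which is generated by the Gysin images of classes on smooth projective
varieties of dimension less than $\dim X$. Benoist and Ottem~\cite{BO} showed
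that the quotient
\[
  N^1H^l(X,\ZZ)\,/\,\widetilde N^1H^l(X,\ZZ)
\]
is a stable birational invariant and that it can be non-zero. For $l=3,4$ they
gave examples of dimension $l+1$ with torsion canonical class.

Voisin asked whether the quotient vanishes for rationally connected varieties;
see \cite[Question~3.1]{Vo} and \cite[Sec.~7.2]{BO}. For threefolds and $l=3$
she proved this modulo torsion classes, and Tian~\cite[Thm.~1.23]{Ti} proved it
integrally. In the other direction, Ottem and Rennemo~\cite{OR} found Fano
manifolds of every even dimension at least six for which the quotient in degree
three is $\ZZ/2\ZZ$. This leaves open the dimensions four and five. It also
leaves open which primes can occur in a given dimension and whether the
quotient is bounded in terms of the dimension.

The known obstruction to strong coniveau is topological. Fix a prime $p$ and let
\[
  Q\colon H^l(X,\FF)\to H^{l+2p-1}(X,\FF)
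\]
be the Milnor operation usually denoted $Q_1$. We apply it to integral classes
after reduction modulo $p$. For $l=3,4$ it vanishes on
$\widetilde N^1H^l(X,\ZZ)$. Our main result determines, for every prime, the
dimensions in which this obstruction occurs on rationally connected varieties.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, $l\in\{3,4\}$ and $n\ge p+l-1$. For every $r\ge1$ there are
a smooth projective rationally connected variety $X$ of dimension $n$ and a
subgroup $\Lambda\cong(\ZZ/p\ZZ)^r$ of $H^l(X,\ZZ)$ on which $Q$ is injective.
In particular,
\[
  \Lambda\subseteq N^1H^l(X,\ZZ),\qquad
  \Lambda\cap\widetilde N^1H^l(X,\ZZ)=0 .
\]
For $l=3$ one can take $X$ unirational. If instead $n<p+l-1$, then $Q$ vanishes
on $H^l(X,\ZZ)$ for every smooth projective rationally connected $n$-fold~$X$.
\end{theorem}

The varieties are explicit. For $l=3$ and $n=p+2$, let $\zeta$ be a primitive
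$p$-th root of unity, let $t_1,\dotsc,t_r\in\CC^*$ be distinct and set
\[
  A=(1-x_1^p)(1-x_2^p),\qquad
  A'=\prod_{k=0}^{p-1}\bigl(1-\zeta^kx_1-\zeta^kx_2+\zeta^{2k+1}x_1x_2\bigr).
\]
Then $X$ is a smooth projective model of the quotient of the hypersurface
\[
  u_0u_1\dotsm u_{p-1}=\frac{x_3}{x_1}\prod_{i=1}^r\bigl(A-t_ix_3^pA'\bigr)
\]
by the automorphism that multiplies $x_1,x_2,x_3$ by $\zeta$ and permutes the
$u_k$ cyclically. Together with Tian's theorem, this settles Voisin's question
in degree three in every dimension.

\begin{corollary}\label{cor:voisin}
The equality $\widetilde N^1H^3(X,\ZZ)=N^1H^3(X,\ZZ)$ holds for all smooth
projective rationally connected $n$-folds $X$ if and only if $n\le3$. For every
prime $p\le n-2$, the $p$-rank of the quotient is unbounded on smooth projective
unirational $n$-folds.
\end{corollary}

The same operation underlies the counterexamples of Thom~\cite{Th} to Steenrod's
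problem and of Atiyah and Hirzebruch~\cite{AH} to the integral Hodge conjecture.
We therefore obtain rationally connected examples of both kinds.

\begin{corollary}\label{cor:cycles}
Let $p$ be a prime.
\begin{enumerate}
\item If $p$ is odd, then some smooth projective unirational variety of
dimension $p+2$ has an integral homology class of degree $2p+1$ that is not the
image of the fundamental class of any closed oriented smooth manifold.
\item Some smooth projective rationally connected variety of dimension $p+3$ has
a non-algebraic class of order $p$ in its fourth integral cohomology group.
\end{enumerate}
\end{corollary}

For $p=3$ the first example has real dimension ten, which is the minimum among
all closed oriented manifolds; see \cite{Th,BHK}. Counterexamples to the
integral Hodge conjecture in degree four on unirational varieties were obtained
earlier by means of unramified cohomology \cite{CTV,Sch}.

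\begin{remark}
The bound $p+l-1$ is sharp for the operation $Q$. For $(p,l)=(2,3)$ it is also
sharp for the coniveau quotient itself. In the other cases we do not prove that
the quotient has no $p$-torsion below the bound.
\end{remark}

Our classes arise from cyclic algebras with disjoint ramification, as in the
examples of Artin--Mumford~\cite{AM} and
Colliot-Th\'el\`ene--Ojanguren~\cite{CTO}. The main work is to evaluate $Q$ on
them. We show that the result is a torsion one-cycle on a surface lying over the
ramification divisor, and we detect this cycle by an intersection number of
explicit rational curves.

\tableofcontents

\section{Background on coniveau and the Milnor operation}

Varieties are irreducible and defined over $\CC$, and $p$ is a fixed prime.
Resolutions of singularities are projective and equivariant for the finite
groups at hand; see~\cite{Ko}. We write
$\tilde\beta\colon H^m(-,\FF)\to H^{m+1}(-,\ZZ)$ for the Bockstein homomorphism
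and $\beta$ for its reduction modulo~$p$. Chern classes are taken modulo~$p$.

The Milnor operation is $Q=P^1\beta-\beta P^1$, where $P^1$ means
$\mathrm{Sq}^2$ if $p=2$. It is a stable operation of odd degree $2p-1$ and a
graded derivation~\cite{Mi}. On classes of degree one it is given by
$Qa=(\beta a)^p$. It kills Chern classes and Thom classes of complex vector
bundles, because $BU(m)$ and its Thom space have no cohomology in odd degrees.
Consequently, $Q$ commutes with the Gysin maps of morphisms between smooth
projective varieties. This gives the obstruction of Benoist and Ottem~\cite{BO}
in the following form.

\begin{proposition}\label{prop:obstruction}
Let $X$ be a smooth projective variety and $l\in\{3,4\}$.
\begin{enumerate}
\item The operation $Q$ vanishes on $\widetilde N^1H^l(X,\ZZ)$.
\item Let $V\subseteq H^{l-1}(X,\FF)$ be a subspace on which $Q\beta$ is
injective. Then $\Lambda=\tilde\beta(V)$ is isomorphic to $V$, the operation $Q$
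is injective on $\Lambda$, and we have
\[
  \Lambda\subseteq N^1H^l(X,\ZZ),\qquad
  \Lambda\cap\widetilde N^1H^l(X,\ZZ)=0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The group in (i) is generated by Gysin images of integral classes of degree at
most two. Such a class is pulled back from a point, a circle or
$\CC\PP^\infty$, so it is killed by $Q$. This proves (i). By
\cite[Thm.~3.1]{CTV}, the Zariski sheaf associated with $U\mapsto H^l(U,\ZZ)$ is
torsion-free. Hence all torsion classes lie in $N^1H^l(X,\ZZ)$. The other claims
of (ii) follow from (i) and the injectivity of $Q\beta$.
\end{proof}

\begin{proposition}\label{prop:lowdim}
Let $X$ be a simply connected smooth projective variety of dimension
$n<p+l-1$, where $l\in\{3,4\}$. Then $Q$ vanishes on $H^l(X,\ZZ)$.
\end{proposition}

\begin{proof}
For an integral class $a$, the class $Qa=-\beta P^1a$ is the reduction of an
integral torsion class of degree $l+2p-1\ge2n-1$. We have
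$H^{2n-1}(X,\ZZ)\cong H_1(X,\ZZ)=0$ and $H^{2n}(X,\ZZ)\cong\ZZ$, so this torsion
class vanishes.
\end{proof}

The next lemma serves to pass from degree three to degree four.

\begin{lemma}\label{lem:quotient}
Let a finite group $\Gamma$ of order prime to $p$ act faithfully on a smooth
projective variety $Z$, and let $Z'\to Z/\Gamma$ be a resolution. Then there is
an injective homomorphism $H^*(Z,\FF)^\Gamma\to H^*(Z',\FF)$ that commutes with
$\beta$ and~$Q$.
\end{lemma}

\begin{proof}
Pullback identifies $H^*(Z/\Gamma,\FF)$ with $H^*(Z,\FF)^\Gamma$, so it suffices
to show that pullback to $Z'$ is injective. Let $a\ne0$ be an invariant class.
Poincar\'e duality and averaging give an invariant class $b$ with
$\int_Zab\ne0$. Then $\int_{Z'}ab=|\Gamma|^{-1}\int_Zab\ne0$.
\end{proof}

\section{Characteristic classes of line bundles with trivial norm}

From now on $G=\langle\sigma\rangle$ is cyclic of order $p$, and $\zeta\in\CC$ is
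a primitive $p$-th root of unity. The index $k$ runs through $\ZZ/p\ZZ$. For
divisors, functions and line bundles on a $G$-variety we define the norms
\[
  \Nm C=\sum_k\sigma^{k*}C,\qquad
  \Nm f=\prod_k\sigma^{k*}f,\qquad
  \Nm L=\bigotimes_k\sigma^{k*}L .
\]
The group $G$ acts on $\Nm L$ by permuting the factors.

\begin{setting}\label{set:pairs}
Let $G$ act freely on a complex manifold $Y$, with quotient map
$\pi\colon Y\to X$. The local functions $f$ with $\sigma^*f=\zeta f$ form a line
bundle on $X$ whose $p$-th power is trivial. We denote its first Chern class by
\[
  \tau\in H^2(X,\FF).
\]
Thus $\tau$ is the reduction of an integral torsion class, and $\pi^*\tau=0$.

A \emph{norm pair} on $Y$ is a line bundle $L$ together with a nowhere vanishing
invariant section $s$ of $\Nm L$. For instance, a divisor $C$ and an invariant
meromorphic function $f$ with $\Nm C=\dv f$ give the norm pair $(\OO(C),1/f)$.
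\end{setting}

\begin{proposition}\label{prop:class}
There is a constant $\lambda\in\FF^*$ and, in Setting~\ref{set:pairs}, a class
$w(L,s)\in H^2(X,\FF)$ for every norm pair, compatible with isomorphisms and
equivariant pullbacks, such that the following hold.
\begin{enumerate}
\item We have $w(\OO,1)=0$.
\item We have $\pi^*w(L,s)=\sum_kk\,c_1(\sigma^{k*}L)$.
\item We have $Q\beta\,w(L,s)=\lambda\,\tau\,c_p(\pi_*L)$.
\end{enumerate}
Moreover, for an arbitrary line bundle $L$ on $Y$ and $0\le j<p$, the class
$\tau\,c_j(\pi_*L)$ is a scalar multiple of $\tau^{j+1}$.
\end{proposition}

We prove this on classifying spaces. Let $K=(\CC^*)^p\rtimes G$, where $G$
permutes the coordinates cyclically, and let $c_j\in H^{2j}(BK,\FF)$ be the Chern
classes of its standard representation on $\CC^p$. Let $\nu\colon K\to\CC^*$ be
the character that multiplies the coordinates and is trivial on $G$. Its kernel
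is $H=T\rtimes G$, with $T$ a torus of dimension $p-1$. We have
\[
  H^*(B(\CC^*)^p,\FF)=\FF[e_0,\dotsc,e_{p-1}],\qquad
  H^*(BT,\FF)=\FF[e_0,\dotsc,e_{p-1}]/(e),
\]
where $e=\sum_ke_k$ is the restriction of $c_1(\nu)$. We also write $\tau$ for
the universal class in $H^2(BG,\FF)$ and for its pullbacks.

The first lemma is a case of Nakaoka's description of the cohomology of wreath
products~\cite{Na}. The second is closely related to Vistoli's computation of
the torsion class of degree $2p+2$ on $B\mathrm{PGL}_p$~\cite{Vi}. We include
proofs of both.

\begin{lemma}\label{lem:wreath}
Restriction maps $H^*(BK,\FF)$ onto $\FF[e_0,\dotsc,e_{p-1}]^G$. Its kernel is
spanned by the products $a\,c_p^m$ with $a\in H^{>0}(BG,\FF)$ and $m\ge0$.
\end{lemma}

\begin{proof}
The group $G$ permutes the monomials freely, except for the powers of
$e_0\dotsm e_{p-1}$. So the invariants are spanned by orbit sums, which are
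restrictions of transfers, and by the restrictions of the powers of $c_p$. For
the same reason, the Serre spectral sequence of $BK\to BG$ has
$E_2^{i,*}=H^i(BG,\FF)\otimes\FF[c_p]$ for $i>0$. Hence it degenerates, and the
description of the kernel follows.
\end{proof}

\begin{lemma}\label{lem:universal}
There are $w\in H^2(BH,\FF)$ and $\lambda\in\FF^*$ such that
\[
  w|_{BG}=0,\qquad w|_{BT}=\sum_kk\,e_k,\qquad Q\beta w=\lambda\,\tau\,c_p .
\]
\end{lemma}

\begin{proof}
The class $\sum_kke_k\in H^2(BT,\FF)$ is non-zero. It is invariant, since a
cyclic shift changes it by $\pm e$. The fibration $BH\to BG$ has a section, so
its spectral sequence has no differentials into the bottom row. Hence the class
extends to some $w\in H^2(BH,\FF)$. Subtracting a multiple of $\tau$ gives
$w|_{BG}=0$.

We first restrict $\beta w$ to $E=\mu_p\times G\subseteq H$, where
$\mu_p\subseteq T$ is the group of scalars. The character group
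$M=H^2(BT,\ZZ)=\ZZ[G]/(\sum_k\sigma^k)$ has no non-zero invariants. Thus $w$ is
not the reduction of an integral class, and $\tilde\beta w\ne0$. The integral
spectral sequences give compatible injections
\[
  H^3(BH,\ZZ)\hookrightarrow H^1(G,M),\qquad
  H^3(BE,\ZZ)\hookrightarrow H^1(G,\ZZ/p\ZZ).
\]
Restriction of characters to $\mu_p$ is the augmentation $M\to\ZZ/p\ZZ$. It
induces an isomorphism from $H^1(G,M)=M/(\sigma-1)M$ onto
$H^1(G,\ZZ/p\ZZ)=\ZZ/p\ZZ$. Therefore $\tilde\beta w$ remains non-zero on $BE$.

Let $z\in H^2(B\mu_p,\FF)$ be the Chern class of the standard character, and
choose classes $\eta,\theta$ of degree one with $\beta\eta=\tau$ and
$\beta\theta=z$. The group $H^3(BE,\ZZ)\cong\ZZ/p\ZZ$ is generated by
$\tilde\beta(\eta\theta)$. So $\beta w|_{BE}=\lambda(\tau\theta-\eta z)$ for some
$\lambda\in\FF^*$. Since $c_p|_{BE}=\prod_k(z+k\tau)=z^p-\tau^{p-1}z$, we obtain
\begin{equation}\label{eq:onE}
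  (Q\beta w)|_{BE}=\lambda(\tau z^p-\tau^pz)=\lambda\,(\tau c_p)|_{BE}.
\end{equation}

Next, $BH\to BK$ is the $\CC^*$-bundle associated with $\nu$. Let $\Theta$ be
the Thom class of the corresponding line bundle. The connecting map of the Gysin
sequence sends $\beta w$ to $a\Theta$ with $a\in H^2(BK,\FF)$. By
Lemma~\ref{lem:wreath}, the class $a$ is a combination of the Chern classes
$\tau$ and $c_1(\nu)$, so $Q(a\Theta)=0$. As $Q$ is stable, it follows that
$Q\beta w$ is the restriction of some $\xi\in H^{2p+2}(BK,\FF)$.

The class $\beta w$ vanishes on $BT$. So $\xi$ restricts on $B(\CC^*)^p$ to $e$
times a polynomial, which is necessarily invariant. By Lemma~\ref{lem:wreath} we
can change $\xi$ by a multiple of $c_1(\nu)$ so that this restriction vanishes.
This does not change $\xi|_{BH}$. The same lemma now shows that $\xi$ is a
combination of $\tau^{p+1}$ and $\tau c_p$. These two classes are linearly
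independent on $BE$, so \eqref{eq:onE} gives $\xi=\lambda\tau c_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
Let $L$ be a line bundle on $Y$. The tuples $(y;v_0,\dotsc,v_{p-1})$ with
$y\in Y$ and $0\ne v_k\in L_{\sigma^ky}$ form a principal $K$-bundle over $X$.
The vector bundle associated with the standard representation is $\pi_*L$, and
on $Y$ the class $e_k$ becomes $c_1(\sigma^{k*}L)$. For $j<p$, the class
$\tau c_j$ has degree at most $2p$ and lies in the kernel described in
Lemma~\ref{lem:wreath}. So it is a multiple of $\tau^{j+1}$, which proves the
last assertion.

For a norm pair $(L,s)$, the equation $v_0\otimes\dotsb\otimes v_{p-1}=s(y)$
reduces the structure group to $H$. Let $w(L,s)$ be the characteristic class
given by Lemma~\ref{lem:universal}. It satisfies (ii) and (iii). For the pair
$(\OO,1)$ the structure group reduces further to $G$, which gives~(i).
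\end{proof}

\section{Proof of Theorem~\ref{thm:main}: A pencil of surfaces}

The value of $Q$ on our classes will be expressed by the following pairing. For
$p=2$ it is an intersection number of anti-invariant divisor classes. Such
classes also appear in Beauville's study of the Brauer group of Enriques
surfaces~\cite{Be}.

\begin{construction}\label{con:pairing}
Let $G$ act on a smooth projective surface $S$. Let $\mathcal N(S)$ be the group
of non-zero rational functions whose divisor is the norm of a divisor. For
$\varphi,\psi\in\mathcal N(S)$, write $\dv\varphi=\Nm C$ and $\dv\psi=\Nm B$ and
set
\[
  [\varphi,\psi]=\sum_kk\,(\sigma^{k*}C\cdot B)\ \in\ \FF .
\]
\end{construction}

\begin{lemma}\label{lem:pairing}
The pairing of Construction~\ref{con:pairing} is well defined and bilinear. It
vanishes if $\varphi$ is a constant multiple of the norm of a rational function.
It is unchanged by pullback along equivariant birational morphisms of smooth
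projective surfaces.
\end{lemma}

\begin{proof}
As $G$ permutes the prime divisors, a divisor of norm zero has the form
$\sigma^*Z-Z$. Adding such a divisor to $C$ changes the sum by
\[
  -(\Nm Z\cdot B)=-(Z\cdot\Nm B)=0 .
\]
Adding it to $B$ changes the sum by $(\Nm C\cdot Z)=0$. So the pairing is well
defined, and it is then clearly bilinear. If $\varphi$ is a constant multiple of
$\Nm f$, we may take $C=\dv f$. For the last claim, pull back $C$ and $B$.
\end{proof}

\begin{setting}\label{set:pencil}
Let $W=(\PP^1)^3$, with affine coordinates $x_1,x_2,x_3$, and let $\sigma$ act by
multiplying each coordinate by $\zeta$. The fixed locus is
$\Phi=\{0,\infty\}^3$. The six divisors $\{x_a=0\}$ and $\{x_a=\infty\}$ are the
\emph{faces} of $W$, and $F$ is the sum of the three faces at infinity. Set
\[
  \ell=(1-x_1)(1-x_2),\qquad \ell'=1-x_1-x_2+\zeta x_1x_2,\qquad
  A=\Nm\ell,\qquad A'=\Nm\ell' .
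\]
For $t\in\CC^*$ consider the invariant polynomial
\[
  g_t=A-t\,x_3^pA' .
\]
Let $D_t\subseteq W$ be its zero divisor as a form of tridegree $(p,p,p)$. As a
rational function, $g_t$ has divisor $D_t-pF$.
\end{setting}

\begin{lemma}\label{lem:pencil}
In Setting~\ref{set:pencil} the following hold.
\begin{enumerate}
\item The divisor $D_t$ is prime and disjoint from $\Phi$.
\item An invariant irreducible closed subvariety of $D_t$ is contained neither in
a face nor in any $D_{t'}$ with $t'\ne t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\zeta\ne1$, the curve $\{\ell'=0\}\subseteq\PP^1\times\PP^1$ is
irreducible, and its $p$ translates are distinct. So $A=(1-x_1^p)(1-x_2^p)$ and
$A'$ are coprime squarefree forms of bidegree $(p,p)$. Eisenstein's criterion for
the prime $1-x_1$ shows that $D_t$ is prime.

The forms $A$ and $A'$ agree on the four lines $x_1\in\{0,\infty\}$ and
$x_2\in\{0,\infty\}$. Indeed, both equal $1-x_2^p$ for $x_1=0$. The coefficient
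of $x_1^p$ in $A'$ is
\[
  \prod_k(-\zeta^k)(1-\zeta^{k+1}x_2)=-(1-x_2^p),
\]
as in $A$, and both forms are symmetric in $x_1,x_2$. Hence $D_t$ meets the faces
in the following curves:
\begin{equation}\label{eq:faces}
\begin{array}{l|l}
  \text{face}&\text{equation of }D_t\\ \hline
  x_1\in\{0,\infty\}&(1-x_2^p)(1-tx_3^p)=0\\
  x_2\in\{0,\infty\}&(1-x_1^p)(1-tx_3^p)=0\\
  x_3=0&(1-x_1^p)(1-x_2^p)=0\\
  x_3=\infty&A'=0.
\end{array}
\end{equation}
These curves miss $\Phi$, which completes (i). None of their components is
invariant. A component of $D_t\cap D_{t'}$ that is not contained in a face has
the form $\{P\}\times\PP^1$ with $A(P)=A'(P)=0$. Such a point $P$ is not fixed,
so this component is not invariant either. As $D_t$ contains no fixed point,
(ii) follows.
\end{proof}

\begin{proposition}\label{prop:seed}
In Setting~\ref{set:pencil}, let $S\to D_t$ be an equivariant birational
morphism from a smooth projective surface. Then $\mathcal N(S)$ contains
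$x_1,x_2,x_3$ and all $g_{t'}$ with $t'\ne t$, and we have
\[
  [x_1/x_3,\,x_2]=1,\qquad [g_{t'},\,x_2]=0 .
\]
\end{proposition}

\begin{proof}
The divisor of $x_a$ on $S$ is invariant. By Lemma~\ref{lem:pencil} none of its
components is invariant. So it equals $\Nm B_a$, where $B_a$ is obtained by
keeping one component from each orbit, with its multiplicity. On $D_t$ the
function $g_{t'}=(t-t')x_3^pA'$ is a constant multiple of $\Nm(x_3\ell')$. This
proves all claims about $g_{t'}$.

Any two surfaces $S$ are dominated by a third. By Lemma~\ref{lem:pairing} we may
thus assume that $S\to D_t$ is an isomorphism over the smooth locus. According to
\eqref{eq:faces}, the divisor $D_t$ is transversal to each of the twelve lines in
which two faces meet. So for $a\ne b$, the divisors of $x_a$ and $x_b$ meet only
at smooth points of $D_t$, where $x_a^{\pm1},x_b^{\pm1}$ are local coordinates.
Only the components through these points matter for $[x_a,x_b]$.

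Fix $s\in\CC$ with $ts^p=1$. In the four faces $x_1,x_2\in\{0,\infty\}$, let the
lines $x_3=s$ represent their orbits. The divisors of $x_1$ and $x_2$ meet only
at points with $tx_3^p=1$, and the components through these points are the
translates of those lines. Hence $\sigma^{k*}B_1$ and $B_2$ are disjoint for
$k\ne0$, and $[x_1,x_2]=0$.

The divisors of $x_3$ and $x_2$ meet only at the points with
$x_2,x_3\in\{0,\infty\}$ and $x_1^p=1$. Omitting components that avoid these
points, we may take
\begin{align*}
  B_2&=\{x_1=1,\,x_2=0\}-\{x_1=1,\,x_2=\infty\},\\
  B_3&=\{x_1=1,\,x_3=0\}-\{\ell'=0,\,x_3=\infty\}.
\end{align*}
For $k\ne0$, the first component of $\sigma^{k*}B_3$ misses $B_2$. The curve
$\{\sigma^{k*}\ell'=0\}$ meets the line $x_2=0$ at $x_1=\zeta^{-k}$ and the line
$x_2=\infty$ at $x_1=\zeta^{-k-1}$. So the only intersection with $k\ne0$ occurs
for $k=-1$, at the point $(1,\infty,\infty)$, and it counts with multiplicity
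$(-1)(-1)=1$. Therefore $[x_3,x_2]=-1$ and
$[x_1/x_3,x_2]=[x_1,x_2]-[x_3,x_2]=1$.
\end{proof}

\section{Constructing quotients of norm hypersurfaces}

We now build the varieties and their cohomology classes. No explicit description
of the resolutions will be needed.

\begin{construction}\label{con:variety}
In Setting~\ref{set:pencil}, fix distinct $t_1,\dotsc,t_r\in\CC^*$. Write
$g_i=g_{t_i}$ and $D_i=D_{t_i}$, and set
\[
  g=\frac{x_3}{x_1}\,g_1\dotsm g_r .
\]
Let $U\subseteq(\CC^*)^3$ be the complement of the singular locus of
$D_1+\dotsb+D_r$, and let
\[
  Y_0=\{(x,u)\in U\times\CC^p;\ u_0u_1\dotsm u_{p-1}=g(x)\}.
\]
As $\{g=0\}$ is smooth in $U$, this is a smooth hypersurface. It contains
$U\times(\CC^*)^{p-1}$ as a dense open subset, so it is a rational variety of
dimension $p+2$. We extend the action of $G$ by $\sigma^*u_k=u_{k+1}$.

Let $Y$ be an equivariant resolution of the closure of $Y_0$ in $W\times\PP^p$
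that is an isomorphism over $Y_0$, and let $q\colon Y\to W$ be the projection.
The group $G$ acts freely on $Y^\circ=q^{-1}(W\setminus\Phi)$. We write
\[
  \pi\colon Y^\circ\to X^\circ=Y^\circ/G .
\]
Let $X$ be a resolution of $Y/G$ that is an isomorphism over $X^\circ$. Then $X$
is a smooth projective unirational variety of dimension $p+2$.

Finally, let $S_i\subseteq Y$ be the closure of $(D_i\cap U)\times\{0\}$. This is
an invariant projective surface in $Y^\circ$, and $q$ maps it birationally
onto~$D_i$.
\end{construction}

\begin{lemma}\label{lem:divisors}
In Construction~\ref{con:variety} the following hold for every $i$.
\begin{enumerate}
\item There is an effective divisor $C_i$ on $Y$ with $\Nm C_i=q^*D_i$ that agrees
with $\dv u_0$ in a neighbourhood of $S_i\cap Y_0$.
\item The surface $S_i$ is the only invariant irreducible closed subvariety of
$Y$ whose image in $W$ is $D_i$.
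\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\subseteq q^{-1}(D_i)$ be an invariant irreducible closed subvariety and
let $v$ be the order of vanishing at its generic point. Since $Y$ is smooth, $v$
is a valuation of $\CC(Y)$, and it is $G$-invariant. By
Lemma~\ref{lem:pencil}, at the generic point of $q(R)$ the function $g_i$ is a
local equation of $D_i$ and $g/g_i$ is a unit. Hence, for all $k$,
\begin{equation}\label{eq:valuation}
  0<v(g_i)=v(g)=v(u_0)+\dotsb+v(u_{p-1})=p\,v(u_k).
\end{equation}

In particular, every invariant component of $q^*D_i$ has multiplicity divisible
by $p$. Define $C_i$ by dividing these multiplicities by $p$ and by keeping one
component from each of the other orbits, with its multiplicity. The components
that meet $Y_0$ are the closures of $\{u_k=g_i=0\}$. They have multiplicity one
and form a single orbit, from which we choose the one with $k=0$. This
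proves~(i).

If $q(R)=D_i$, then \eqref{eq:valuation} shows that $v$ has a centre on $Y_0$,
namely the generic point of $(D_i\cap U)\times\{0\}$. A valuation has only one
centre on $Y$, so $R=S_i$.
\end{proof}

Fix divisors $C_i$ as in Lemma~\ref{lem:divisors}. Then
$\Nm(C_i-q^*F)=\dv g_i$, so we obtain norm pairs $(L_i,1/g_i)$ on $Y^\circ$ with
\[
  L_i=\OO(C_i-q^*F).
\]

\begin{lemma}\label{lem:support}
The class $w(L_i,1/g_i)\in H^2(X^\circ,\FF)$ lifts to a class with compact
support.
\end{lemma}

\begin{proof}
Let $\Omega\subseteq W\setminus D_i$ be a disjoint union of invariant open balls
centred at the points of $\Phi$. Over $\Omega\setminus\Phi$, our norm pair is the
pullback of $(\OO(-F),1/g_i)$. On one of the balls, choose a generator $b$ of
$\OO(-F)$. Then $1/g_i=h\cdot\Nm b$ with an invariant holomorphic function $h$
without zeros. A holomorphic $p$-th root of $h$ is multiplied by a constant under
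$\sigma$, and evaluation at the centre shows that this constant is one.
Multiplying $b$ by such a root, we achieve $h=1$.

So the norm pair is isomorphic to $(\OO,1)$ over $\Omega\setminus\Phi$. By
Proposition~\ref{prop:class}~(i), its class vanishes outside the compact set
$q^{-1}(W\setminus\Omega)/G$.
\end{proof}

We choose such a lift and denote its image under
$H^2_c(X^\circ,\FF)\to H^2(X,\FF)$ by
\[
  w_i\in H^2(X,\FF).
\]

\section{Proof of Theorem~\ref{thm:main}: Verification}

\begin{proposition}\label{prop:matrix}
In Construction~\ref{con:variety}, for any choice of the divisors $C_i$ and of
the lifts defining the classes $w_i$, we have
\[
  \int_Xw_j\cdot Q\beta w_i=\lambda\,\delta_{ij}\qquad(1\le i,j\le r),
\]
where $\lambda\in\FF^*$ is the constant of Proposition~\ref{prop:class}. In
particular, $Q\beta w_1,\dotsc,Q\beta w_r$ are linearly independent.
\end{proposition}

\begin{proof}
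\emph{Step 1: reduction to a Chern class.}
Set $\mathcal V=\pi_*\OO(C_i)$, a vector bundle of rank $p$ on $X^\circ$. The
invariant divisor $F$ descends to $W^\circ=(W\setminus\Phi)/G$. Let $\mathcal M$
be the pullback of the resulting line bundle to $X^\circ$ and let
$m=c_1(\mathcal M)$. Then $\pi_*L_i=\mathcal V\otimes\mathcal M^{-1}$, and
Proposition~\ref{prop:class} gives
\[
  (Q\beta w_i)|_{X^\circ}=\lambda\sum_{a=0}^p\tau\,c_a(\mathcal V)\,(-m)^{p-a}.
\]
By the same proposition, each term with $a<p$ is a multiple of
$\tau^{a+1}m^{p-a}$. This class is pulled back from $H^{2p+2}(W^\circ,\FF)$. That
group vanishes, since $2p+2\ge6$ and $W^\circ$ is a connected non-compact
manifold of real dimension six. Therefore
\begin{equation}\label{eq:chern}
  (Q\beta w_i)|_{X^\circ}=\lambda\,\tau\,c_p(\mathcal V).
\end{equation}

\medskip\noindent
\emph{Step 2: reduction to a surface.}
The canonical section of $\OO(C_i)$ is a section of $\mathcal V$. Its zero scheme
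is $(\bigcap_k\sigma^{k*}C_i)/G$, which lies in the projective subset
$q^{-1}(D_i)/G$ of $X^\circ$. Near $S_i\cap Y_0$, the pullback of this section
to $Y^\circ$ is $(u_0,\dotsc,u_{p-1})$. So $\bar S_i=S_i/G$ is a generically
reduced component of the zero scheme of the expected dimension two. The localized
top Chern class \cite[Sec.~14.1]{Fu} shows that $c_p(\mathcal V)$ is Poincar\'e
dual to a cycle
\[
  \bar S_i+\sum_Rn_RR ,
\]
where $R$ runs through finitely many irreducible projective surfaces in
$q^{-1}(D_i)/G$ other than $\bar S_i$.

We claim that $\tau\cap[R]=0$ in $H_2(X^\circ,\FF)$ for each such $R$. If
$\pi^{-1}(R)$ is reducible, then it has $p$ components, and any one of them, say
$R'$, maps birationally onto $R$. Hence
$\tau\cap[R]=\pi_*(\pi^*\tau\cap[R'])=0$. If $\pi^{-1}(R)$ is irreducible, then
it does not dominate $D_i$, by Lemma~\ref{lem:divisors}~(ii). So the image of $R$
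in $W^\circ$ is a point or a projective curve. Its second integral cohomology
group is torsion-free, so $\tau$ vanishes on it and hence on $R$. This proves the
claim.

As $w_j$ comes from a compactly supported class on $X^\circ$, equation
\eqref{eq:chern} and the claim yield
\begin{equation}\label{eq:surface}
  \int_Xw_j\cdot Q\beta w_i
  =\lambda\,\bigl\langle w(L_j,1/g_j),\ \tau\cap[\bar S_i]\bigr\rangle .
\end{equation}

\medskip\noindent
\emph{Step 3: reduction to an intersection number.}
Let $S\to S_i$ be an equivariant resolution. The group $G$ acts freely on $S$,
and Proposition~\ref{prop:seed} applies to $S\to D_i$. Write $\dv x_2=\Nm B$
on~$S$. Since $\sigma^*x_2=\zeta x_2$, the function $x_2$ is a rational section of
the line bundle on $S/G$ that defines $\tau$. The divisor of this section is the
pushforward of $B$. By Proposition~\ref{prop:class}~(ii), the right-hand side of
\eqref{eq:surface} is therefore
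\begin{equation}\label{eq:number}
  \lambda\sum_kk\,\bigl(\sigma^{k*}L_j|_S\cdot B\bigr).
\end{equation}

Suppose $j\ne i$. Then the support of $C_j-q^*F$ does not contain $S_i$. So this
divisor pulls back to a divisor on $S$ that represents $L_j|_S$ and has norm
$\dv g_j$. Hence \eqref{eq:number} equals $\lambda[g_j,x_2]=0$.

Suppose $j=i$. By Lemma~\ref{lem:divisors}~(i), the support of
$C_i-q^*F-\dv u_0$ does not contain $S_i$. Its pullback to $S$ represents
$L_i|_S$, and its norm is the divisor of
\[
  \frac{g_i}{g}=\frac{x_1}{x_3}\prod_{h\ne i}g_h^{-1}.
\]
By Proposition~\ref{prop:seed}, the number \eqref{eq:number} equals
$\lambda[x_1/x_3,x_2]=\lambda$.
\end{proof}

For degree four, Benoist and Ottem~\cite{BO} take a product with a curve of
positive genus. We do the same and then divide by a group of order prime to $p$,
which restores rational connectedness.

\begin{proposition}\label{prop:degreefour}
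For every $r\ge1$ there are a smooth projective rationally connected variety
$X'$ of dimension $p+3$ and a subspace of $H^3(X',\FF)$ of dimension at least $r$
on which $Q\beta$ is injective.
\end{proposition}

\begin{proof}
Choose a prime $d\ne p$ and a primitive $d$-th root of unity $\omega$. Run
Construction~\ref{con:variety} with the $d$ parameters $t_i=\omega^{p^2i}$, where
$i\in\ZZ/d\ZZ$. Consider
\[
  \gamma\colon(x_1,x_2,x_3,u)\mapsto(x_1,x_2,\omega^px_3,\omega u).
\]
We have $\gamma^*g_i=g_{i+1}$ and $\gamma^*g=\omega^pg$. So $\gamma$ generates a
group $\Gamma$ of order $d$ that acts on $Y_0$ and commutes with $G$. Taking all
resolutions equivariant, we obtain a faithful action of $\Gamma$ on $X$. The
group $\Gamma$ preserves $F$, $\Phi$ and $\dv u_0$. Hence we may choose
$C_i=\gamma^{i*}C_0$ and $w_i=\gamma^{i*}w_0$.

Let $\Sigma\to\PP^1$ be a Galois cover with group $\Gamma$ by a smooth projective
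curve of genus at least $r$. For $a\in H^1(\Sigma,\FF)$ set
\[
  b(a)=\sum_iw_i\times\gamma^{i*}a\ \in\ H^3(X\times\Sigma,\FF)^\Gamma .
\]
Every class in $H^1(\Sigma,\FF)$ lifts to an integral class, so it is killed by
$\beta$ and by $Q$. Thus
\[
  Q\beta\,b(a)=\sum_iQ\beta w_i\times\gamma^{i*}a .
\]
By Proposition~\ref{prop:matrix} and the K\"unneth formula, this class is
non-zero whenever $a\ne0$.

Let $X'$ be a resolution of $(X\times\Sigma)/\Gamma$. Lemma~\ref{lem:quotient}
carries the classes $b(a)$ to a subspace of $H^3(X',\FF)$ with the required
properties. The general fibre of $X'\to\Sigma/\Gamma=\PP^1$ is birational to $X$,
hence rationally connected. By the theorem of Graber, Harris and
Starr~\cite{GHS}, a smooth projective variety with rationally connected base and
general fibre is rationally connected. So $X'$ is rationally connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
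First let $n=p+l-1$. For $l=3$, apply Proposition~\ref{prop:obstruction}~(ii) to
the span of the classes $w_1,\dotsc,w_r$ of Proposition~\ref{prop:matrix}. For
$l=4$, apply it to an $r$-dimensional subspace of the space given by
Proposition~\ref{prop:degreefour}. For larger $n$, take the product with a
projective space and pull the subspace back. Pullback to the product is
injective and commutes with $Q\beta$, so the same proposition applies. The last
assertion follows from Proposition~\ref{prop:lowdim}, since smooth projective
rationally connected varieties are simply connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:voisin}]
For $n\le2$ we have $H^3(X,\ZZ)=0$. For $n=3$ we have
$H^3(X,\ZZ)=\widetilde N^1H^3(X,\ZZ)$ by \cite[Thm.~1.23]{Ti}. The remaining
claims are the case $l=3$ of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
Let $p$ be odd. The stable Thom class of an oriented real vector bundle is killed
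by $Q$, because $H^*(BSO,\FF)$ is concentrated in even degrees. So $Q$ kills the
Poincar\'e dual of $f_*[Z]$ for every continuous map $f\colon Z\to X$ from a
closed oriented smooth manifold. Hence (i) holds for the Poincar\'e dual of any
non-zero element of $\Lambda$ in the case $l=3$, $n=p+2$ of
Theorem~\ref{thm:main}. Algebraic classes of degree four have strong coniveau at
least one, so (ii) follows from the case $l=4$, $n=p+3$.
\end{proof}

\end{document}
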